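# A flux balance for the continuum limit of the intention field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Degond, Liu, Merino-Aceituno and Tardiveau on the macroscopic limit of a kinetic model of opinion formation. First, we show that the symmetric and the non-symmetric collision operators are built from the same quadratic expression, which has zero integral and vanishes only at Gaussians. Then we integrate the flux of the kinetic equation against the normalizing factor of the interaction rate. This removes the singular term exactly, before any limit is taken. Both diffusion equations for the mean opinion then follow from one Gaussian convolution. No linearized operator or Hilbert expansion is used, and the uniqueness of the equilibria, a hypothesis of the original theorem, is proved.

**Key words:** opinion formation; non-symmetric rate; continuum limit; flux balance.

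**AMS Subject classification:** 35Q84, 82C40, 91D30.

## 1. Introduction

This article concerns the diffusion equations obtained in Ref. [5, Theorem 4.4] for the local mean opinion, or *intention field*, of a population whose interactions become localized in space. Its aim is to derive them by a single elementary argument that covers both interaction rates considered there.

The model descends from the binary compromise rule of Ref. [4]. A noisy, spatially extended version was proposed in Ref. [3], and Fokker–Planck descriptions of such rules go back to Ref. [10]. In Ref. [5], the symmetric rate of Ref. [3] is compared with a normalized, non-symmetric rate in the style of Motsch and Tadmor [8]. For the first rate the mean opinion is conserved, and the limit follows by taking moments. For the second it is not. The proof in Ref. [5], the only one we know of, then assumes an expansion of the solution, linearizes the collision operator, verifies an invariant of the linearized operator, and evaluates the resulting Gaussian integrals one by one. Related ways of replacing a missing conservation law are the generalized collision invariants of Ref. [6]; see also Ref. [1].

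We work with the flux instead, and integrate it against a weight that depends on the solution. The weight itself is known. Motsch–Tadmor averaging is reversible with respect to the density multiplied by its convolution with the kernel. This measure appears in Ref. [9], and it is used in Ref. [7] to cancel the alignment force in a flocking model. Moreover, at equilibrium, a primitive of our weight is proportional to the invariant of Ref. [5, Lemma 4.3]. Our observation is that the cancellation holds for the full nonlinear flux, noise included, so that nothing has to be linearized. Passing to the limit in exact balance laws, without an expansion, is in the spirit of Ref. [2].

Section 2 describes the result and its hypotheses. Section 3 treats the collision operator, and Section 4 contains the theorem and its proof.

## 2. Discussion of the main result

### 2.1. Framework

Let $f(\alpha,x,t)$ be the density of agents with position $\alpha\in\mathbb R^n$ and opinion $x\in\mathbb R$ (the variable $\phi$ of Ref. [5]). Primes, convolutions and integrals refer to $x$, while $\nabla$ and $\Delta$ refer to $\alpha$. The model has four positive constants: the consensus parameter $\gamma$, the noise level $\kappa$, the opinion range $\zeta$, and a second moment $D$ of the spatial kernel. We set

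$$
G(x)=e^{-x^2/(2\zeta^2)},\qquad u=G*f .
$$

The interaction rate is $G$ divided by a factor $H(u)$. The table defines $H$ and an auxiliary constant $p$.

| Case | $H(u)$ | $p$ | Standing assumption |
|---|---|---|---|
| symmetric | $1$ | $2\zeta^2/\kappa-1$ | $\kappa<\zeta^2$ |
| non-symmetric | $u$ | $2\zeta^2/\kappa$ | $\kappa<2\zeta^2$ |

In both cases the assumption, which is that of Ref. [5], says that $p>1$. We define

$$
\sigma^2=\frac{\zeta^2}{p-1},\qquad M(x)=\frac{1}{\sqrt{2\pi}\,\sigma}\,e^{-x^2/(2\sigma^2)} .
$$

The two values of $\sigma$ are the $\sigma_s$ and $\sigma_a$ of Ref. [5]. Theorem 4.2 states that, as the spatial range $\varepsilon$ of the interactions tends to zero, the limit has the form $\rho(\alpha)M(x-\varphi(\alpha,t))$, and it gives the diffusion equation for $\varphi$.

### 2.2. Comparison of the hypotheses

The theorem of Ref. [5] is a formal limit, in which the solutions $f^\varepsilon$ are assumed to converge as strongly as the computation requires. Ours also assumes convergence, in a sense specified in Assumption (A) below.

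Two further assumptions are made in Ref. [5]. One is that all equilibria are Gaussian, which we prove in Proposition 3.1. The other, invoked in the course of the proof, is that

$$
f^\varepsilon=f+\varepsilon^2f_1+o(\varepsilon^2). \tag{2.1}
$$

This is where the remainder $O(\varepsilon^2)$ in the original statement comes from. We do not need (2.1) to derive the limit equations, nor to show that $f^\varepsilon$ is within $O(\varepsilon^2)$ of a local equilibrium.

## 3. Rate model and equilibria

### 3.1. The collision operator: symmetric and non-symmetric cases

Since $(xG)*f=-\zeta^2u'$, the collision operator of Ref. [5] reads

$$
Q(f)=-\gamma\left\{\zeta^2\frac{fu'}{H(u)}-\frac\kappa2\Big(\frac{fu}{H(u)}\Big)'\right\}' . \tag{3.1}
$$

Expanding the inner derivative, we get in both cases

$$
Q(f)=-\frac{\gamma\kappa}{2}\Big(\frac{B(f)}{H(u)}\Big)',\qquad B(f)=p\,fu'-f'u . \tag{3.2}
$$

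Fluxes are taken to vanish as $|x|\to\infty$, so the equilibria are the solutions of $B(f)=0$.

Let $X=L^1(\mathbb R,(1+|x|)\,dx)$, and suppose that $f,f'\in X$. As $G'$ is odd,

$$
-\int f'u=\int fu'=\iint G'(x-y)f(x)f(y)\,dx\,dy=0 .
$$

Hence, whether or not $f$ is an equilibrium,

$$
\int B(f)=0 . \tag{3.3}
$$

### 3.2. Equilibria

**Proposition 3.1.** *Let $f\ge0$ be nonzero, with $f,f'\in X$. Put*

$$
w=G^2,\qquad m=\frac{\int w\,(xf+\sigma^2f')}{\int wf},\qquad g=f'+\frac{x-m}{\sigma^2}f .
$$

*Then*

$$
\Big(\int wf\Big)\Big(\int w|g|\Big)\le\int|B(f)| . \tag{3.4}
$$

*Moreover, $B(f)=0$ if and only if $f=\rho M(\cdot-\varphi)$ for some $\rho>0$ and $\varphi\in\mathbb R$, and in that case $m=\varphi$.*

*Proof.* From $xG=-\zeta^2G'$ we have $G*(xf)=xu+\zeta^2u'$. As $p=1+\zeta^2/\sigma^2$, it follows that $G*g=pu'+(x-m)u/\sigma^2$, and so

$$
B(f)=f\,(G*g)-g\,u . \tag{3.5}
$$

The choice of $m$ gives $\int wg=0$, and $(x-y)^2\le2x^2+2y^2$ gives $G(x-y)\ge w(x)w(y)$. Therefore

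$$
|(G*g)(x)|=\Big|\int\big[G(x-y)-w(x)w(y)\big]g(y)\,dy\Big|\le (G*|g|)(x)-w(x)\int w|g| .
$$

Together with (3.5), this yields

$$
|g|\,u\le|B(f)|+f\,(G*|g|)-wf\int w|g| .
$$

We integrate in $x$. Since $G$ is even, $\int|g|u=\int f\,(G*|g|)$, and (3.4) remains.

By (3.4) and (3.5), $B(f)=0$ is equivalent to $g=0$, and $g=0$ means that $f$ is a multiple of $M(\cdot-m)$. Conversely, if $f=\rho M(\cdot-\varphi)$, then $xf+\sigma^2f'=\varphi f$, so that $m=\varphi$ and $g=0$. ∎

**Remark 3.1.** The ingredients are classical. The map $f\mapsto g$ is, up to sign, the adjoint of Stein's operator for the normal law, and the formula for $G*(xf)$ is Tweedie's formula. Identity (3.5) resembles the usual form of the Landau operator. Subtracting $w(x)w(y)$ from the kernel is Doeblin's minorization argument.

## 4. Space inhomogeneous model and continuum limit

### 4.1. The kinetic model

In the spatial model, the function $u$ in (3.1) is replaced by its average over positions at distance of order $\varepsilon$, namely $u+\varepsilon^2D\Delta u+O(\varepsilon^4)$. The equation studied in Ref. [5] results from expanding to first order in $\varepsilon^2$ and rescaling time by $\varepsilon^2$. In conservation form, with $u^\varepsilon=G*f^\varepsilon$, it is

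$$
\partial_tf^\varepsilon+(J^\varepsilon)'=0,\qquad
H(u^\varepsilon)J^\varepsilon=\frac{\gamma\kappa}{2\varepsilon^2}B(f^\varepsilon)+\gamma D\,S(f^\varepsilon), \tag{4.1}
$$

where

$$
S(f)=\begin{cases}
\zeta^2f\,\Delta u'-\dfrac\kappa2\,(f\Delta u)' & \text{(symmetric case)},\\[2mm]
\zeta^2f\,\Delta u'-\zeta^2\dfrac{fu'}{u}\,\Delta u & \text{(non-symmetric case)}.
\end{cases} \tag{4.2}
$$

**Remark 4.1.** The term $\mathrm R^\varepsilon$ of Ref. [5] is $\gamma D\,(S/H)'$. In the arXiv version, $\mathrm R^\varepsilon_a$ is first displayed with the opposite sign. The sign in (4.2) is the one given by the expansion, and the one used in the proof in Ref. [5].

**Assumption (A).** The $f^\varepsilon$ are nonnegative solutions of (4.1), with $J^\varepsilon\to0$ as $|x|\to\infty$. The functions $f^\varepsilon$ and $f$ are $C^1$ in $t$ and $C^2$ in $\alpha$, with values in $X$. At each $(\alpha,t)$, as $\varepsilon\to0$,

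$$
\big(f^\varepsilon,\ (f^\varepsilon)',\ \partial_tf^\varepsilon,\ \Delta f^\varepsilon\big)\longrightarrow\big(f,\ f',\ \partial_tf,\ \Delta f\big)\quad\text{in }X^4 .
$$

We write $\rho=\int f$ and, where $\rho>0$, $\varphi=\rho^{-1}\int xf$. Both are $C^1$ in $t$ and $C^2$ in $\alpha$.

### 4.2. Derivation of the hydrodynamic model

The following lemma only checks that (A) allows us to pass to the limit term by term. At the formal level of Ref. [5] it can be skipped.

**Lemma 4.1.** *Assume (A), and let $J=-\int_{-\infty}^x\partial_tf$. At each $(\alpha,t)$ with $\rho>0$, the functions $H(u^\varepsilon)J^\varepsilon$, $B(f^\varepsilon)$ and $S(f^\varepsilon)$ converge in $L^1(\mathbb R)$ to $H(u)J$, $B(f)$ and $S(f)$.*

*Proof.* We have $J^\varepsilon=-\int_{-\infty}^x\partial_tf^\varepsilon=\int_x^\infty\partial_tf^\varepsilon$, and in the limit both formulas hold for $J$. Using the first for $x<0$ and the second for $x>0$ gives $\|J^\varepsilon-J\|_{L^1}\le\|\partial_tf^\varepsilon-\partial_tf\|_X$. The functions $u^\varepsilon$, $\Delta u^\varepsilon$ and their $x$-derivatives converge in $L^\infty$.

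It remains to treat the factor $f^\varepsilon(u^\varepsilon)'/u^\varepsilon$ in (4.2). Since $G(x-y)$ is a decreasing function of $|x-y|$, Chebyshev's integral inequality gives

$$
\zeta^2|(u^\varepsilon)'(x)|\le\int|x-y|\,G(x-y)f^\varepsilon(y)\,dy\le u^\varepsilon(x)\,\frac{\int|x-y|f^\varepsilon(y)\,dy}{\int f^\varepsilon}.
$$

So $(u^\varepsilon)'/u^\varepsilon$ is bounded by $C(1+|x|)$ for small $\varepsilon$, and it tends to $u'/u$ pointwise. We conclude by dominated convergence and the convergence of $f^\varepsilon$ in $X$. ∎

**Theorem 4.2.** *Assume (A), with $\kappa<\zeta^2$ in the symmetric case and $\kappa<2\zeta^2$ in the non-symmetric case. Then $\rho$ does not depend on time. Where $\rho>0$, we have $f=\rho\,M(x-\varphi)$ and:*

*i) in the symmetric case,*

$$
\partial_t(\rho\varphi)=C_s\,\nabla\cdot(\rho^2\nabla\varphi),\qquad C_s=\gamma D\,\frac{\zeta^3}{(2\sigma^2+\zeta^2)^{3/2}}; \tag{4.3}
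$$

*ii) in the non-symmetric case,*

$$
\partial_t(\rho\varphi)=\frac{C_a}{\rho}\,\nabla\cdot(\rho^2\nabla\varphi),\qquad C_a=\gamma D\,\frac{\zeta^2}{\sigma^2+\zeta^2}. \tag{4.4}
$$

*Furthermore, at each $(\alpha,t)$ with $\rho>0$ there are numbers $r^\varepsilon\to\rho$ and $m^\varepsilon\to\varphi$ such that*

$$
f^\varepsilon=r^\varepsilon M(x-m^\varepsilon)+O(\varepsilon^2)\quad\text{locally uniformly in }x. \tag{4.5}
$$

*If (2.1) is assumed, as in Ref. [5], then also $f^\varepsilon=\rho M(x-\varphi)+O(\varepsilon^2)$ in the topology of (2.1).*

*Proof.* **Local equilibrium.** Integrating the first equation of (4.1) gives $\int\partial_tf^\varepsilon=0$, so $\partial_t\rho=0$. Fix a point where $\rho>0$. By the second equation and Lemma 4.1,

$$
\|B(f^\varepsilon)\|_{L^1}=O(\varepsilon^2). \tag{4.6}
$$

Hence $B(f)=0$, and $f=\rho M(x-\varphi)$ by Proposition 3.1. In particular $\partial_tf=-f'\,\partial_t\varphi$, so the limit flux is $J=f\,\partial_t\varphi$.

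**Flux balance.** We integrate the second equation of (4.1). By (3.3), the singular term disappears for every $\varepsilon$:

$$
\int H(u^\varepsilon)J^\varepsilon=\gamma D\int S(f^\varepsilon). \tag{4.7}
$$

Let $\varepsilon\to0$. In the symmetric case, the second term of $S(f)$ is a derivative and integrates to zero. In the non-symmetric case, $B(f)=0$ gives $fu'/u=f'/p$, and we integrate that term by parts. We obtain

$$
\partial_t\varphi\int H(u)f=\gamma D\,\zeta^2c\int f\,\Delta u', \tag{4.8}
$$

with $c=1$ in the symmetric case and $c=1+1/p$ in the non-symmetric case.

**The coefficients.** Variances add under convolution, so

$$
K(z):=(M*G*M)(z)=\frac\zeta s\,e^{-z^2/(2s^2)},\qquad s^2=2\sigma^2+\zeta^2 .
$$

Take two nearby positions $\alpha,\beta$ and put $z=\varphi(\alpha)-\varphi(\beta)$. Since $M$ is even,

$$
\int f(\alpha)\,u(\beta)=\rho(\alpha)\rho(\beta)K(z),\qquad
\int f(\alpha)\,u'(\beta)=\rho(\alpha)\rho(\beta)K'(z).
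$$

We set $\beta=\alpha$ in the first identity. To the second we apply $\Delta_\beta$ at $\beta=\alpha$, where only the linear part of $K'(z)=-\zeta z/s^3+O(z^3)$ contributes. This gives

$$
\int fu=\frac\zeta s\,\rho^2,\qquad
\int f\,\Delta u'=\frac{\zeta}{s^3}\,\rho\,(\rho\Delta\varphi+2\nabla\rho\cdot\nabla\varphi)=\frac\zeta{s^3}\,\nabla\cdot(\rho^2\nabla\varphi).
$$

In the symmetric case $\int H(u)f=\rho$, and (4.8) is (4.3). In the non-symmetric case, (4.8) becomes

$$
\rho^2\,\partial_t\varphi=\gamma D\,\frac{\zeta^2c}{s^2}\,\nabla\cdot(\rho^2\nabla\varphi),\qquad
c=1+\frac{\sigma^2}{\sigma^2+\zeta^2}=\frac{s^2}{\sigma^2+\zeta^2},
$$

which is (4.4).

**The remainder.** The last assertion of the theorem is immediate now that $f$ is identified. For (4.5), let $m^\varepsilon$ and $g^\varepsilon$ be associated with $f^\varepsilon$ as in Proposition 3.1. By (A), $m^\varepsilon\to\varphi$ and $\int wf^\varepsilon\to\int wf>0$. Then (3.4) and (4.6) show that

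$$
\Big(\frac{f^\varepsilon}{M(x-m^\varepsilon)}\Big)'=\frac{g^\varepsilon}{M(x-m^\varepsilon)}=O(\varepsilon^2)\quad\text{in }L^1_{\rm loc}(\mathbb R).
$$

Integrating from $0$ to $x$ gives (4.5), with $r^\varepsilon=f^\varepsilon|_{x=0}/M(m^\varepsilon)$. Finally $r^\varepsilon\to\rho$, because convergence in $W^{1,1}(\mathbb R)$ implies uniform convergence. ∎

**Remark 4.2.** Without a hypothesis such as (2.1), one cannot replace $(r^\varepsilon,m^\varepsilon)$ by $(\rho,\varphi)$ in (4.5). For smooth $\rho>0$, the function $\rho(\alpha)M(x-\varepsilon)$ makes both $B$ and $S$ vanish. It is therefore a stationary solution of (4.1), and it converges only at rate $\varepsilon$.

## 5. Conclusions

Both macroscopic equations are limits of the exact identity (4.7). For the symmetric rate, its left side is the time derivative of $\int xf^\varepsilon$, and it is the usual moment equation. For the non-symmetric rate it is no longer a moment equation, but it still determines $\partial_t\varphi$, because the limit profile moves by translation and has flux $f\,\partial_t\varphi$.

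The argument also explains why (4.3) and (4.4) have different forms. The coefficient $\int H(u)f$ of $\partial_t\varphi$ is proportional to $\rho$ for the first rate and to $\rho^2$ for the second. Accordingly, the conserved density of the limit equation is $\rho\varphi$ in one case and $\rho^2\varphi$ in the other. Deducing the convergence of $f^\varepsilon$ from conditions on the initial data is a separate question, addressed neither here nor in Ref. [5].

## References

[1] P. Aceves-Sánchez, M. Bostan, J. A. Carrillo, P. Degond, Hydrodynamic limits for kinetic flocking models of Cucker–Smale type, *Math. Biosci. Eng.* 16 (2019).

[2] C. Bardos, F. Golse, D. Levermore, Fluid dynamic limits of kinetic equations. I. Formal derivations, *J. Stat. Phys.* 63 (1991), 323–344.

[3] J.-P. Bouchaud, C. Borghesi, P. Jensen, On the emergence of an "intention field" for socially cohesive agents, *J. Stat. Mech.* (2014), P03010.

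[4] G. Deffuant, D. Neau, F. Amblard, G. Weisbuch, Mixing beliefs among interacting agents, *Adv. Complex Syst.* 3 (2000), 87–98.

[5] P. Degond, J.-G. Liu, S. Merino-Aceituno, T. Tardiveau, Continuum dynamics of the intention field under weakly cohesive social interaction, *Math. Models Methods Appl. Sci.* 27 (2017), 159–182. Statement numbers refer to arXiv:1607.06372.

[6] P. Degond, S. Motsch, Continuum limit of self-driven particles with orientation interaction, *Math. Models Methods Appl. Sci.* 18 (2008), 1193–1215.

[7] T. Kldiashvili, S. Rossi, L. Trussardi, On the uniform-in-time propagation of chaos for the Motsch–Tadmor model, arXiv:2610.21828 (2026).

[8] S. Motsch, E. Tadmor, A new model for self-organized dynamics and its flocking behavior, *J. Stat. Phys.* 144 (2011), 923–947.

[9] R. Shvydkoy, Environmental averaging, *EMS Surv. Math. Sci.* (2024), doi:10.4171/EMSS/81; arXiv:2211.00117.

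[10] G. Toscani, Kinetic models of opinion formation, *Commun. Math. Sci.* 4 (2006), 481–496.
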